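\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The polarization operator of a photon in a magnetic field near the pair thresholds: level widths and the electron--positron interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polarization operator of a photon in a constant uniform magnetic field is found through next-to-leading order near an arbitrary excited threshold of pair creation on the Landau levels. The radiation widths are known to replace the root divergence by a finite value of order $\sqrt\alpha$. We obtain the complete terms of order $\alpha\ln\alpha$ and $\alpha$, so that the error becomes $\alpha^{3/2}$ up to logarithms. The formula includes the spin dependence of the widths, the Coulomb attraction to all orders, and the retarded exchange of a photon between the created particles. It is reduced to a scalar closed form when one particle is on the ground level. At the first excited threshold in the field $H=1.5H_0$, the new terms raise the resonant absorption by about $40\%$ for one polarization and reverse the sign of the resonant refraction for the other.
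\end{abstract}

\section*{Introduction}

Magnetic fields near pulsars approach the critical value $H_0=m^2/e=4.41\cdot10^{13}$~G, and those of magnetars exceed it \cite{DT} (we put $\hbar=c=1$, $\alpha=e^2/4\pi$). The refraction of a photon in such fields and its conversion into a pair are both described by the polarization operator. The one-loop operator was found by Batalin and Shabad in 1971 \cite{BS} and, for a magnetic field, by Tsai in 1974 \cite{T}. It diverges as an inverse square root whenever the electron and positron can be created on Landau levels with zero longitudinal momentum. Shabad analyzed these singularities in 1975 \cite{S}, and explicit forms of the singular terms are given in \cite{BK,HI,K14}.

A finite damping of the photon can be obtained while the operator itself stays singular, by treating the photon propagation nonperturbatively \cite{S,MC}. The operator is smoothed by external factors such as a weak electric field \cite{K15} or a finite coherence length of the field \cite{coh}. In a uniform magnetic field the singularity is changed by two intrinsic effects. The first is the Coulomb attraction, which has been studied in connection with positronium and photon capture \cite{SU,HRW,LP}. The second is the radiative decay of the excited levels. In 2019 Katkov \cite{K19} inserted the complex level energies into the singular one-loop terms and obtained finite threshold values of order $\sqrt\alpha$. To our knowledge this is the most accurate existing result for the excited thresholds.

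That prescription gives only the leading term. The width keeps the effective relative velocity of the particles at $|v|\sim\sqrt\alpha$, and each photon exchanged between them brings a factor $(\alpha/v)\ln v$. The omitted contribution is thus of order $\alpha\ln\alpha$, which exceeds the order of the nonsingular one-loop terms. The Coulomb potential alone does not determine it. Magnetic and spin interactions enter at order $\alpha$, and so does the transfer of the Landau excitation from one particle to the other by a real photon.

In this paper all these terms are calculated. The main result is Eqs.~(\ref{main}), (\ref{F}), with the matrix $K$ given by (\ref{K}). We use the complex-energy Green function introduced for top quarks by Fadin and Khoze \cite{FK} and the threshold expansion of diagrams \cite{BSm,BCSZ}. The one-dimensional Coulomb problem is solved as in the theory of excitons and atoms in a magnetic field \cite{EL,KP}.

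\section{Widths of the Landau Levels and Interaction of the Pair}

Let the field point along $z$, and put
\[
b=eH,\qquad \mu=H/H_0,\qquad \varepsilon_n=\sqrt{m^2+2bn}.
\]
The transverse coordinate is $\mathbf R+\boldsymbol\rho$, where $\boldsymbol\rho=(\pi_y,-\pi_x)/b$ and $\boldsymbol\pi$ is the kinetic momentum. The guiding center $\mathbf R$ commutes with $\boldsymbol\pi$, and $[R_x,R_y]=i/b$. We denote by $|n\rangle$ the oscillator states for the lowering operator $(\pi_x-i\pi_y)/\sqrt{2b}$.

With two sets of Pauli matrices, take the Dirac matrices as $\alpha_{x,y}=\sigma_{x,y}$, $\alpha_z=\tau_x\sigma_z$, $\beta=-\tau_z\sigma_z$. The states with $p_z=0$ and energy $\eta\varepsilon_n$, $\eta=\pm1$, are
\begin{equation}
u=\chi_\tau\otimes\begin{pmatrix}A\,|n-1\rangle\\ B\,|n\rangle\end{pmatrix},\quad
A=\eta c_{n,-s},\quad B=c_{n,s},\quad
c_{n,s}=\sqrt{\frac{\varepsilon_n+sm}{2\varepsilon_n}}. \label{u}
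\end{equation}
Here $\tau_z\chi_\tau=\tau\chi_\tau$ and $\tau=\eta s$. The spin label is $s=\pm1$ for $n\ge1$ and $s=+1$ for $n=0$.

For $\mathbf q_\perp=\sqrt{2bx}\,(\cos\varphi,\sin\varphi)$ one has $\langle l|e^{i\mathbf q\boldsymbol\rho}|n\rangle=e^{-i(l-n)\varphi}I_{ln}(x)$, where
\begin{equation}
I_{ln}=(-1)^{l-n}I_{nl}=\sqrt{\frac{n!}{l!}}\;x^{(l-n)/2}e^{-x/2}L_n^{l-n}(x),\qquad l\ge n.
\end{equation}
Functions with a negative index are zero. Put $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. Between states $u$ and $u'$ of the form (\ref{u}),
\begin{align}
\langle u|(1,\alpha_z,\sigma_\pm)e^{i\mathbf q\boldsymbol\rho}|u'\rangle
&=e^{-i(n-n')\varphi}\,(j^0,\ j^z,\ e^{\pm i\varphi}j^\pm),\nonumber\\
j^0&=\delta_{\tau\tau'}\,(AA'I_{n-1,n'-1}+BB'I_{nn'}),\nonumber\\
j^z&=\delta_{\tau,-\tau'}\,(AA'I_{n-1,n'-1}-BB'I_{nn'}),\label{j}\\
j^+&=\delta_{\tau\tau'}AB'I_{n-1,n'},\qquad j^-=\delta_{\tau\tau'}BA'I_{n,n'-1}.\nonumber
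\end{align}

The reflection $z\to-z$ acts on spinors as $\tau_z$. Hence radiation corrections do not mix the two spin states of a level. They add to $\varepsilon_n$ a quantity $\varepsilon^r_{ns}$ of order $\alpha$, the same for the electron and the positron. It is known from the mass operator \cite{mass}, and we take it as input, as was done in \cite{K19}. The width $\Gamma_{ns}=-2\,\mathrm{Im}\,\varepsilon^r_{ns}$ is positive for $n\ge1$. The rate of the transition $l\to0$ is \cite{BGH}
\begin{equation}
\Gamma^{l\to0}_{s}=\frac{2\alpha b\,c_{l,s}^2\,l^l}{\varepsilon_l\,(l-1)!}
\int_0^{y_l}\frac{y^{l-1}e^{-ly}\,[1-y(y_l+1/y_l)/2]}{\sqrt{(y_l-y)(1/y_l-y)}}\,dy,
\quad y_l=\frac{\varepsilon_l-m}{\varepsilon_l+m}. \label{G}
\end{equation}
For $l=1$ this is the total width.

Now consider a pair created by a photon of energy $\omega$ and momentum $\mathbf k=(k_\perp,0,0)$. Other directions follow by a boost along the field. The parameter $\zeta=k_\perp^2/2b$ is left arbitrary; on the light cone $\zeta=\omega^2/2b$.

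Fix a threshold $\omega_t$. A \emph{channel} $\lambda=(l,s;n,\bar s)$ consists of an electron state $(l,s)$ and a vacated negative-energy state $(n,\bar s)$ with $\varepsilon_l+\varepsilon_n=\omega_t$. Both orders of the levels are included, as is any accidentally degenerate pair of levels. The transverse wave function of the pair is the operator
\[
\Phi_\lambda=e^{i\mathbf k\mathbf R}\,|u_{ls}^{\eta=+}\rangle\langle u_{n\bar s}^{\eta=-}| .
\]

As in \cite{BK}, the mode $i=2$ has its electric vector along $y$ and the mode $i=3$ along the field. The creation amplitudes are $j^+-j^-$ and $j^z$ at $x=\zeta$. Up to overall phases they equal
\begin{align}
d^{(2)}_\lambda&=\delta_{s,-\bar s}\,\bigl(c_{l,-s}c_{n,-s}I_{l-1,n}+c_{l,s}c_{n,s}I_{l,n-1}\bigr),\nonumber\\
d^{(3)}_\lambda&=\delta_{s\bar s}\,\bigl(c_{l,-s}c_{n,-s}I_{l-1,n-1}+c_{l,s}c_{n,s}I_{ln}\bigr). \label{d}
\end{align}

One-photon exchange with longitudinal transfer $q_z$ acts on the pair as
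\begin{equation}
\Phi\to-e^2\int\frac{d^2q_\perp}{(2\pi)^2}\,
\frac{U\Phi U^\dagger-\sum_{j=x,y,z}\alpha_jU\Phi U^\dagger\alpha_j}{q_\perp^2+q_z^2-q_0^2-i0},
\qquad U=e^{i\mathbf q_\perp(\mathbf R+\boldsymbol\rho)}. \label{ex}
\end{equation}
For the transition $\lambda'\to\lambda$ at threshold, $q_0=\varepsilon_l-\varepsilon_{l'}=\varepsilon_{n'}-\varepsilon_n$. Both currents are conserved, so the amplitude is gauge independent.

As for magnetoexcitons \cite{KH}, the guiding centers give only a phase:
\[
e^{i\mathbf q\mathbf R}e^{i\mathbf k\mathbf R}e^{-i\mathbf q\mathbf R}
=e^{i\mathbf k\mathbf R}\exp\bigl(2i\sqrt{\zeta x}\,\sin\varphi\bigr).
\]
The currents (\ref{j}) give the factor $e^{-iN\varphi}$ with $N=(l-n)-(l'-n')$. Using $d^2q_\perp=b\,dx\,d\varphi$ and integrating over $\varphi$, we find
\begin{align}
V_{\lambda\lambda'}(q_z)&=-\alpha\int_0^\infty
\frac{\mathcal N_{\lambda\lambda'}(x)\,J_N(2\sqrt{\zeta x})}{x-x_0+q_z^2/2b-i0}\,dx,
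\qquad x_0=\frac{(\varepsilon_l-\varepsilon_{l'})^2}{2b},\label{V}\\
\mathcal N_{\lambda\lambda'}&=j^0\bar\jmath^{\,0}-j^z\bar\jmath^{\,z}-2j^+\bar\jmath^{\,+}-2j^-\bar\jmath^{\,-}.\label{N}
\end{align}
Here $J_N$ is the Bessel function. The currents $j$ are taken between the electron states of $\lambda$ and $\lambda'$, and $\bar\jmath$ between their negative-energy states, in the same order.

We need (\ref{V}) at small $q_z$. If $l\ne l'$, then $x_0>0$ and the integral is analytic in $q_z^2$. If $l=l'$, then $x_0=0$ and (\ref{j}) gives $\mathcal N_{\lambda\lambda'}=\delta_{\lambda\lambda'}+O(x)$. In this case we subtract $\delta_{\lambda\lambda'}e^{-x}$ from the numerator and use
\[
\int_0^\infty\frac{e^{-x}dx}{x+y}=-\ln y-C+O(y\ln y),
\]
where $C$ is Euler's constant. In both cases
\begin{align}
V_{\lambda\lambda'}(q_z)&=-\alpha\Bigl[\delta_{\lambda\lambda'}\ln\frac{2b}{q_z^2}+K_{\lambda\lambda'}+O(q_z^2\ln q_z^2)\Bigr],\label{Vlog}\\
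K_{\lambda\lambda'}&=-C\delta_{\lambda\lambda'}+\int_0^\infty
\frac{\mathcal N_{\lambda\lambda'}(x)J_N(2\sqrt{\zeta x})-\delta_{\lambda\lambda'}e^{-x}}{x-x_0-i0}\,dx.\label{K}
\end{align}
Under $\lambda\leftrightarrow\lambda'$ both $\mathcal N$ and $J_N$ acquire the factor $(-1)^N$, so the complex matrix $K$ is symmetric. It conserves the product $s\bar s$. Hence the two modes do not mix, and without accidental degeneracy each involves at most four channels.

\section{Photon Polarization Operator near a Threshold}

We normalize the eigenvalues $\kappa_i$ of the polarization operator so that the dispersion equation is $\omega^2=k_\perp^2+\kappa_i$. To first order in $\kappa_i$ the refractive index is $1-\mathrm{Re}\,\kappa_i/2\omega^2$ and the absorption rate is $-\mathrm{Im}\,\kappa_i/\omega$.

Introduce the reduced mass and the complex relative velocity of a channel,
\begin{equation}
M_\lambda=\frac{\varepsilon_l\varepsilon_n}{\omega_t},\qquad
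v_\lambda=\Bigl[\frac{2}{M_\lambda}\bigl(\omega_t+\varepsilon^r_\lambda-\omega-i0\bigr)\Bigr]^{1/2},\qquad
\mathrm{Re}\,v_\lambda\ge0, \label{v}
\end{equation}
where $\varepsilon^r_\lambda=\varepsilon^r_{ls}+\varepsilon^r_{n\bar s}$. Let $\Gamma_\lambda=\Gamma_{ls}+\Gamma_{n\bar s}$, and let $v_{0\lambda}$ be (\ref{v}) without $\varepsilon^r_\lambda$. At an excited threshold
\begin{equation}
|v_\lambda|^2\ge\Gamma_\lambda/M_\lambda\sim\alpha. \label{low}
\end{equation}
All $v_\lambda$ are then of the same order, which we call $v$.

The density of guiding centers is $b/2\pi$. Second-order perturbation theory therefore gives the one-loop operator in the form
\begin{align}
\kappa_i^{\rm 1\,loop}&=-\frac{e^2b}{2\pi}\sum_\lambda\int\frac{dp}{2\pi}\,
\frac{d_\lambda^2}{\omega_t+p^2/2M_\lambda-\omega-i0}+\kappa_i^{\rm reg}\nonumber\\
&=-2\alpha b\sum_\lambda\frac{d_\lambda^2}{v_{0\lambda}}+\kappa_i^{\rm reg}, \label{one}
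\end{align}
with $d=d^{(i)}$. This equation defines $\kappa_i^{\rm reg}$, which is bounded at $\omega_t$ and is known from \cite{HI,K14}. The coefficient of the singularity agrees with Eqs.~(2.9)--(2.11) of \cite{BK}. For $i=3$ this follows directly from (\ref{d}). For $i=2$ one also uses
\[
\sqrt\zeta\,I_{l-1,n}=\sqrt l\,I_{ln}-\sqrt n\,I_{l-1,n-1},\qquad
\sqrt\zeta\,I_{l,n-1}=\sqrt l\,I_{l-1,n-1}-\sqrt n\,I_{ln}.
\]

We now determine which higher diagrams must be summed. The parameters $\mu$, $\zeta$ and the level numbers are fixed, while $\alpha\ll1$ and $|v|\ll1$. We exclude the isolated values of $\mu$ at which $\omega_t$ is also a threshold for several pairs. Let $\Lambda$ stand for any of the hard scales: $m$, $\sqrt b$, and the distance to other thresholds. Error estimates are written up to powers of logarithms.

A diagram is enhanced only when an intermediate pair is in one of the channels $\lambda$, with momentum $p\sim\Lambda v$ and kinetic energy $\sim\Lambda v^2$. By (\ref{one}), each such loop gives $1/v$. An insertion of $\varepsilon^r_\lambda$ gives a factor $\alpha/v^2$. An exchange (\ref{Vlog}) adds one such loop and gives $\alpha/v$. We keep all the resulting terms,
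\begin{equation}
\frac\alpha v\Bigl(\frac{\alpha}{v^2}\Bigr)^{j}\Bigl(\frac\alpha v\Bigr)^{j'},\qquad j,j'\ge0. \label{ser}
\end{equation}
The other contributions in the threshold expansion \cite{BSm,BCSZ} are of three kinds.

\begin{enumerate}
\item \emph{Additional hard loops.} These can be expanded in the small momenta, so they only correct the coefficients of the problem. They change $d_\lambda$, the residues of the propagators, $\varepsilon^r_\lambda$ and both terms of (\ref{Vlog}) by a relative amount $O(\alpha)$. This class contains the transitions through all other Landau levels, open or closed, hard two-photon exchange, vacuum polarization and two-photon annihilation. The relative effect on (\ref{ser}) is $\alpha$, or $\alpha^2/v^2$ for the two-loop level shift. By (\ref{low}) the latter is also $O(\alpha)$. One-photon annihilation is reducible and is not part of the polarization operator.

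\item \emph{Higher powers of $p/\Lambda$} in the energy, the vertex and the exchange amplitude. By reflection symmetry, a term linear in the longitudinal momenta reverses $s\bar s$. Both external vertices have the same $s\bar s$, so such terms occur in pairs, and the relative correction is $v^2$. For $j=j'=0$ it belongs to the one-loop operator and is contained in $\kappa_i^{\rm reg}$. In the other terms of (\ref{ser}) it is at most $(\alpha/v)(\alpha/v^2)v^2=\alpha^2/v$.

\item \emph{Photons with momenta much smaller than $\Lambda$.} Use the Coulomb gauge. The instantaneous ladder is already in (\ref{Vlog}), and crossed instantaneous exchanges have no contribution from this region. A transverse photon of such momentum cannot change a level number without taking the particle far off shell. Within a level the currents $j^z$ and $j^\pm$ vanish at $p=q=0$, by (\ref{j}). Each vertex is therefore $O(v)$. The exchange of such a photon corrects (\ref{Vlog}) by a relative amount $v^2$, and a loop with photon energy $\sim\Lambda v^2$ has relative size $\alpha v^2$.
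\end{enumerate}

Thus everything outside (\ref{ser}) and $\kappa_i^{\rm reg}$ is $O(\alpha^2/|v|)$.

The series (\ref{ser}) is the Born series of a one-dimensional Schr\"odinger equation with a point source. The function $\ln(2b/q_z^2)$ is the Fourier transform of the distribution $w'(z)$, where
\[
w(z)=\mathrm{sgn}\,z\,\ln\bigl(e^C\sqrt{2b}\,|z|\bigr).
\]
This follows from the Abel-regularized integral $\int_0^\infty\sin(qz)\ln z\,dz=-(C+\ln q)/q$. The sum of the series is therefore $-2\alpha b\sum_\lambda d_\lambda\Psi_\lambda(0)$, where
\begin{equation}
\Bigl[-\frac{\partial_z^2}{2M_\lambda}+\frac{M_\lambda v_\lambda^2}{2}-\alpha w'(z)\Bigr]\Psi_\lambda
=\delta(z)\Bigl[d_\lambda+\alpha\sum_{\lambda'}K_{\lambda\lambda'}\Psi_{\lambda'}(0)\Bigr]. \label{Sch}
\end{equation}

For $z\ne0$ we have $w'=1/|z|$, and the channels decouple. The even decaying solution is a Whittaker function,
\[
\Psi_\lambda(z)=\Psi_\lambda(0)\,\Gamma(1-\nu_\lambda)\,W_{\nu_\lambda,1/2}(2M_\lambda v_\lambda|z|),\qquad \nu_\lambda=\alpha/v_\lambda .
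\]
At small argument, with $\psi$ the digamma function,
\[
\Gamma(1-\nu)W_{\nu,1/2}(t)=1-\frac t2-\nu t\,[\ln t+\psi(1-\nu)+2C-1]+O(t^2\ln t).
\]
Hence for $z\to+0$
\begin{equation}
-\frac{\Psi_\lambda'(z)}{M_\lambda}=\bigl\{v_\lambda+2\alpha[\ln(2M_\lambda v_\lambda z)+\psi(1-\nu_\lambda)+2C]\bigr\}\Psi_\lambda(0)+o(1). \label{der}
\end{equation}
Now integrate (\ref{Sch}) from $-z$ to $z$. We have $w'\Psi=(w\Psi)'-w\Psi'$, and the last term is integrable. This gives
\begin{equation}
-\frac{\Psi_\lambda'(z)}{M_\lambda}-2\alpha w(z)\Psi_\lambda(0)
=d_\lambda+\alpha\sum_{\lambda'}K_{\lambda\lambda'}\Psi_{\lambda'}(0)+o(1). \label{jump}
\end{equation}
When (\ref{der}) is substituted into (\ref{jump}), the terms with $\ln z$ cancel and a linear system for $\Psi_\lambda(0)$ remains. Solving it, we obtain the general formula
\begin{align}
\kappa_i&=\kappa_i^{\rm reg}+\kappa_i^{\rm th}+O\bigl(\alpha^2/|v|\bigr),\qquad
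\kappa_i^{\rm th}=-2\alpha b\sum_{\lambda\lambda'}d^{(i)}_\lambda\,(F^{-1})_{\lambda\lambda'}\,d^{(i)}_{\lambda'},\label{main}\\
F_{\lambda\lambda'}&=\delta_{\lambda\lambda'}\Bigl\{v_\lambda+\alpha\Bigl[\ln\frac{2M_\lambda^2v_\lambda^2}{b}
+2\psi\Bigl(1-\frac{\alpha}{v_\lambda}\Bigr)+2C\Bigr]\Bigr\}-\alpha K_{\lambda\lambda'}.\label{F}
\end{align}
By (\ref{low}), the error is at most $O(\alpha^{3/2})$ in the whole neighborhood of an excited threshold.

The threshold term is finite and has the correct sign of absorption. For $\mathrm{Im}\,\omega\ge0$ the velocity $v_\lambda$ lies in the open fourth quadrant, and $\mathrm{Im}\,v_\lambda^2\le-\Gamma_\lambda/M_\lambda$. Therefore
\[
-\mathrm{Im}\,v_\lambda\ge\frac{\Gamma_\lambda}{2M_\lambda|v_\lambda|},\quad
\mathrm{Im}\ln v_\lambda^2<0,\quad
\mathrm{Im}\,\psi(1-\nu_\lambda)=-\sum_{j\ge1}\frac{\mathrm{Im}\,\nu_\lambda}{|j-\nu_\lambda|^2}<0 .
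\]
The real symmetric matrix $-\mathrm{Im}\,F$ is thus positive definite whenever
\[
2M_\lambda|v_\lambda|\,\|\mathrm{Im}\,K\|<\Gamma_\lambda/\alpha\quad\text{for all }\lambda .
\]
This bound on $|v_\lambda|$ does not depend on $\alpha$, so it holds in the threshold region. There $F$ is invertible, and $\kappa_i^{\rm th}$ has no singularity on or above the real $\omega$ axis. With $\xi=F^{-1}d$ we also get
\[
\mathrm{Im}\,\kappa_i^{\rm th}=2\alpha b\,\xi^\dagger(\mathrm{Im}\,F)\,\xi\le0 .
\]

To compare with \cite{K19}, expand (\ref{main}) in $\alpha/v$:
\begin{equation}
\kappa_i^{\rm th}=-2\alpha b\sum_\lambda\frac{d_\lambda^2}{v_\lambda}
-2\alpha^2b\sum_{\lambda\lambda'}\frac{d_\lambda d_{\lambda'}}{v_\lambda v_{\lambda'}}
\Bigl[\delta_{\lambda\lambda'}\ln\frac{b}{2M_\lambda^2v_\lambda^2}+K_{\lambda\lambda'}\Bigr]
+O\Bigl(\frac{\alpha^3}{|v|^3}\Bigr). \label{nlo}
\end{equation}
The first sum reproduces the prescription of \cite{K19} if the spin dependence of $\varepsilon_\lambda^r$ is dropped, as is allowed for $\mu\gg1$. The second sum is the new contribution. At the threshold it is of order $\alpha\ln\alpha$.

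Expanding also in $\varepsilon^r_\lambda$, we obtain all singularities of the two-loop operator that are stronger than $1/v_0$:
\begin{equation}
\kappa_i^{\rm 2\,loop}\simeq2\alpha b\sum_\lambda\frac{d_\lambda^2\,\varepsilon^r_\lambda}{M_\lambda v_{0\lambda}^3}
-2\alpha^2b\sum_{\lambda\lambda'}\frac{d_\lambda d_{\lambda'}}{v_{0\lambda}v_{0\lambda'}}
\Bigl[\delta_{\lambda\lambda'}\ln\frac{b}{2M_\lambda^2v_{0\lambda}^2}+K_{\lambda\lambda'}\Bigr]. \label{two}
\end{equation}

Since $\zeta$ is arbitrary, (\ref{main}) can be inserted into the dispersion equation. At real $\omega$, one iteration gives
\[
\omega^2-k_\perp^2=\kappa_i-\frac{\kappa_i}{2b}\,\frac{\partial\kappa_i}{\partial\zeta}+O(\alpha^{3/2}),
\]
with the right side taken at $\zeta=\omega^2/2b$.

\section{Thresholds with a Particle on the Ground Level}

For a particle that stays on the ground level, $j^0=e^{-x/2}$ and the other currents vanish. If the second particle is in the state $(l,s)$, then
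\[
\mathcal N_{\lambda\lambda}=e^{-x}\bigl[c_{l,s}^2L_l(x)+c_{l,-s}^2L_{l-1}(x)\bigr],\qquad
K_{\lambda\lambda}=c_{l,s}^2Q_l+c_{l,-s}^2Q_{l-1},
\]
where
\[
Q_l=-C+\int_0^\infty\frac{dx}{x}\,e^{-x}\bigl[L_l(x)J_0(2\sqrt{\zeta x})-1\bigr].
\]
Termwise integration of the Bessel series gives $Q_0=-2C-\ln\zeta-E_1(\zeta)$, where $E_1$ is the exponential integral. For higher $l$ we use
\[
L_l-L_{l-1}=-\frac xl\sum_{j<l}L_j,\qquad
\int_0^\infty e^{-x}L_j(x)J_0(2\sqrt{\zeta x})\,dx=\frac{\zeta^je^{-\zeta}}{j!}.
\]
The result is
\begin{equation}
Q_l=-2C-\ln\zeta-\sum_{j=0}^{l}t_j,\qquad t_0=E_1(\zeta),\qquad
t_j=\frac{e^{-\zeta}}{j}\sum_{r=0}^{j-1}\frac{\zeta^r}{r!}\quad(j\ge1). \label{Q}
\end{equation}

The lowest threshold has no width and serves as a check. There is one channel, with $d^{(2)}=0$, $d^{(3)}=e^{-\zeta/2}$, $M=m/2$ and $K=Q_0$. The energy must now be measured from the exact threshold. The zeros of $F$ are the positronium levels studied in \cite{SU,HRW,LP}. For $\zeta\to0$ we have $K\to-C$, and $F=0$ becomes
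\[
\ln\frac{b}{M^2\alpha^2}=\frac1\nu-2\ln\nu+2\psi(1-\nu)+\ln2+3C .
\]
This is the Karnakov--Popov equation for the even levels with zero angular momentum projection \cite{KP}, including its constant.

When this threshold is approached from above on the light cone, $v\to-i0$, and the asymptotic form of $\psi$ gives
\begin{equation}
\kappa_3^{\rm th}\to\frac{2b\,e^{-2/\mu}}{2\ln(\mu/\alpha)-4C-E_1(2/\mu)+2\pi i}.
\end{equation}
The root divergence, which is only displaced in \cite{K19}, is thus removed by the attraction. The same effect is familiar in exciton absorption \cite{EL}.

Next consider a threshold $\omega_t=\varepsilon_l+m$ with $l\ge1$ and no accidental degeneracy. By (\ref{d}), the mode $i=3$ creates the excited particle only with $s=+1$, and the mode $i=2$ only with $s=-1$. Each mode has two channels with equal velocities: $\lambda=1$ with an excited electron and $\lambda=2$ with an excited positron. Their amplitudes are related by $d_2=s(-1)^ld_1$.

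In the exchange element of (\ref{N}), only $j^0\bar\jmath^{\,0}$ survives for $s=+1$ and only $j^z\bar\jmath^{\,z}$ for $s=-1$. In both cases
\[
\mathcal N_{12}=s\,c_{l,s}^2I_{l0}I_{0l}=s(-1)^lc_{l,s}^2\,\frac{x^le^{-x}}{l!},\qquad N=2l,\qquad x_0=ly_l .
\]
The vector $d$ is therefore an eigenvector of $K$, with the eigenvalue
\begin{align}
K_{ls}&=-2C-\ln\zeta-\sum_{j=0}^{l-1}t_j+c_{l,s}^2\,(X_l-t_l),\label{Kl}\\
X_l&=\frac1{l!}\int_0^\infty\frac{x^le^{-x}J_{2l}(2\sqrt{\zeta x})}{x-x_0-i0}\,dx
=\frac1{l!}\sum_{j\ge0}\frac{(-1)^j\zeta^{j+l}P_{j+2l}}{j!\,(j+2l)!}.\label{X}
\end{align}
The moments $P_j=\int_0^\infty x^je^{-x}dx/(x-x_0-i0)$ satisfy
\[
P_0=e^{-x_0}[i\pi-\mathrm{Ei}(x_0)],\qquad P_j=(j-1)!+x_0P_{j-1}.
\]
The general formula reduces to
\begin{align}
\kappa_2^{\rm th}&=-\frac{4\alpha b\,c_{l,+}^2\,\zeta^{l-1}e^{-\zeta}}{(l-1)!\,F_{l-}},\qquad
\kappa_3^{\rm th}=-\frac{4\alpha b\,c_{l,+}^2\,\zeta^{l}e^{-\zeta}}{l!\,F_{l+}},\label{l0}\\
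F_{ls}&=v+\alpha\Bigl[\ln\frac{2M^2v^2}{b}+2\psi\Bigl(1-\frac\alpha v\Bigr)+2C-K_{ls}\Bigr],\nonumber
\end{align}
where $v$ contains $\varepsilon^r_{ls}+\varepsilon^r_{0+}$.

On the light cone at threshold, $\zeta=l/y_l$. Hence $\zeta x_0=l^2$ in any field, and
\begin{equation}
\alpha\,\mathrm{Im}\,K_{ls}=\pi J_{2l}(2l)\;\alpha c_{l,s}^2\frac{x_0^le^{-x_0}}{l!}
=\pi J_{2l}(2l)\,\frac{d\Gamma_s^{l\to0}}{dq_z}\bigg|_{q_z=0}. \label{sup}
\end{equation}
The second equality follows from (\ref{G}), in which the emitted photon has
\[
q_z=\pm\frac{lb}{\varepsilon_l}\sqrt{(y_l-y)(1/y_l-y)} .
\]
It checks the normalization and the spin factor of the exchange term. Physically, (\ref{sup}) is the interference between emission by the electron and by the positron, which lead to the same final state. The interference is always constructive, because $J_{2l}(2l)>0$.

For $l=1$ and $\mu\gg1$ we have $\zeta=x_0=1$, $c_{1,s}^2=1/2$ and $M=m$. The width is $\Gamma=\alpha\delta\,m\sqrt{\mu/2}$ with $\delta=1-e^{-1}$. The series (\ref{X}) gives $X_1=0.256+0.408i$, so $K_{1s}=-1.430+0.204i$. At the shifted threshold $\omega=\omega_t+\mathrm{Re}\,\varepsilon^r_\lambda$ the velocity is $v=e^{-i\pi/4}\sqrt{\Gamma/M}$, and (\ref{nlo}) becomes
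\begin{align}
\kappa_{2,3}^{\rm th}\simeq{}&-(1+i)\,m^2\sqrt{\frac\alpha\delta}\,(2\mu)^{3/4}e^{-1}\nonumber\\
&\times\Bigl\{1+\frac{1+i}{(2\mu)^{1/4}}\sqrt{\frac\alpha\delta}\,
\Bigl[\ln\frac{\sqrt{\mu/2}}{\alpha\delta}-1.430+1.775i\Bigr]\Bigr\}.
\end{align}
The first line is the threshold value of \cite{K19}. It is printed there with $e^{-2}$, but the general expression of that paper also gives $e^{-\zeta}=e^{-1}$.

The correction is large at the physical value $\alpha=1/137$. Take $l=1$ and $\mu=3/2$, so that $\varepsilon_1=2m$, $M=2m/3$, $\zeta=3$ and $x_0=1/3$. Then $X_1=0.402+0.265i$, and at the shifted threshold we have:
\[
\begin{array}{c|c|c|c|c}
\text{mode}&\Gamma/\alpha m&K_{1s}&v/\alpha&F_{1s}/\alpha\\ \hline
2&0.134&-2.178+0.066i&3.72\,(1-i)&-1.58-5.89i\\
3&0.403&-2.002+0.199i&6.44\,(1-i)&\phantom{-}2.24-8.49i
\end{array}
\]
A calculation with the widths alone corresponds to $F=v$. Relative to it, $\mathrm{Im}\,\kappa_3^{\rm th}$ is multiplied by $1.42$ and $\mathrm{Re}\,\kappa_3^{\rm th}$ by $0.37$. For the other mode, $\mathrm{Im}\,\kappa_2^{\rm th}$ is multiplied by $1.18$ and $\mathrm{Re}\,\kappa_2^{\rm th}$ changes sign.

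In weaker fields the Coulomb ladder cannot be expanded. For $\mu\ll1$, Eq.~(\ref{G}) gives $\Gamma_{1+}=\frac43\alpha\mu^2m$ and $\Gamma_{1-}=\frac23\alpha\mu^3m$. The parameter $|\alpha/v|$ then reaches $(3\alpha/8\mu^2)^{1/2}$ for the mode 3 and $(3\alpha/4\mu^3)^{1/2}$ for the mode 2. At $\mu=0.1$ these values are about $0.5$ and $2.3$, and the full denominator in (\ref{l0}) is required.

\section{Conclusion}

Near an excited pair threshold the polarization operator expands in powers of $\sqrt\alpha$, with logarithms. The level widths determine its first term. Equations (\ref{K}), (\ref{main}) and (\ref{F}) give the next terms completely, for both polarizations and any pair of Landau levels, without assuming $H\gg H_0$. They reduce the error from $\alpha\ln\alpha$ to $\alpha^{3/2}$, up to logarithms. They also give the leading singularities (\ref{two}) of the two-loop operator and the interference term (\ref{sup}), which neither a static potential nor single-particle widths contain.

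The error estimate is obtained by perturbative power counting at fixed field and fixed level numbers, and it is not uniform in them. In weak fields the separation $k_\perp/b$ of the particles must be small compared with the Bohr radius, which requires $\mu\gg\alpha$. In very strong fields the screening of the exchanged photon \cite{scr} must be small, which requires $\alpha\mu/3\pi\ll1$. For the low thresholds these conditions are met in strongly magnetized pulsars and in magnetars. We have not treated high levels, where neighboring thresholds overlap and the quasiclassical description \cite{BK,K19} is appropriate.

\end{document}
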